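\documentclass{amsart}
\usepackage{parskip,hyperref,enumitem}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\In}{in}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{q}[thm]{Question}

\title[Non-integral critical loci]{Non-integral critical loci of self-maps of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n,d\ge2$. Olechnowicz--Weinreich proved that a general endomorphism of $\PP^n$ of degree $d$ has integral critical scheme. We show that in characteristic $0$ the exceptions have codimension exactly $\binom{n+d}{n}-\binom{n+d-2}{n}-2n$. The formula persists in large characteristic but can fail in characteristic $2$. We also determine, in every characteristic, when the general critical scheme is smooth and when it is normal.
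\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let $n,d\ge2$. A tuple $F=(F_0,\ldots,F_n)$ of degree-$d$ forms with no common zero defines an endomorphism $f$ of $\PP^n$, and these maps form a variety $\End^n_d$. The \emph{critical scheme} $C_f$ is the zero scheme of the determinant of the differential of $f$. In characteristic $0$ it is the hypersurface defined by $J_F=\det(\partial F_i/\partial x_j)$. Olechnowicz--Weinreich \cite[Theorem 1.1]{OW} proved that
\[
\mc E_{n,d}:=\{f\in\End^n_d: C_f\text{ is an integral hypersurface}\}
\]
is open and dense.

The purpose of this paper is to measure how many maps are left out. One source of exceptions is the locus $\mc D_{n,d}$ of maps for which some nonzero linear combination of the $F_i$ is divisible by the square of a linear form. That linear form divides $J_F$, as observed in \cite[\S5.2]{OW}. We prove that no family of exceptions is larger.

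\begin{thm}\label{main}
Let $n,d\ge2$ and $\Char K=0$. The complement of $\mc E_{n,d}$ in $\End^n_d$ has codimension exactly
\[
c_{n,d}:=\binom{n+d}{n}-\binom{n+d-2}{n}-2n.
\]
The locus $\mc D_{n,d}$ is an irreducible component of this codimension, and for $n\ge4$ it is the only one. For fixed $n$ and $d$, the same statements hold in all but finitely many characteristics.
\end{thm}

For example, $c_{2,d}=2d-3$ and $c_{n,2}=\binom n2$. The lower bound $1$ given by \cite{OW} is thus attained only when $n=d=2$.

Our second result strengthens the conclusion of \cite[Theorem 1.1]{OW} in every characteristic. It answers \cite[Question 1.5]{OW}, which asks when the general critical locus is smooth. The answer over $\mathbb C$ is due to Luo--Meng \cite{LM}.

\begin{thm}\label{sing}
Let $K$ be any algebraically closed field, let $n,d\ge2$, and let $f\in\End^n_d$ be general.
\begin{enumerate}[label=(\alph*)]
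\item The points where the differential has corank at least $2$ are singular on $C_f$. There are none if $n\le3$, and they form a set of dimension $n-4$ if $n\ge4$.
\item If $\Char K\ne2$ or $n=d=2$, then $C_f$ has no other singular points. Otherwise it has a finite, nonzero number of them.
\end{enumerate}
Hence $C_f$ is smooth if and only if $n=d=2$, or $n\le3$ and $\Char K\ne2$. It fails to be normal exactly when $\Char K=n=2$ and $d\ge3$.
\end{thm}

\subsection{Proof structure}
Consider a family of tuples with $J_F=AB$, and hold $F_0,\ldots,F_{n-1}$ fixed. At a common zero of these $n$ forms, the Jacobian has multiplicity at most $d$, and the $1$-jets of $A$ and $B$ determine each other up to scale. We deduce that in a large family one factor, say $A$, moves in at most $n$ parameters.

The forms $F_n$ compatible with this $A$ then make up a large linear system $V$, which is ramified along $A=0$. We show that any excess in $\dim V$ is paid for by conditions on $F_0,\ldots,F_{n-1}$. To count these conditions, we degenerate $V$ to a space of monomials.

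\subsection{What else is known}

\subsubsection{General critical loci}
In characteristic $0$, Ingram--Ramadas--Silverman \cite[Theorems 14 and 15]{IRS} proved that the general $C_f$ is irreducible when $d\ge3$ or $n=2$. Over $\mathbb C$, Luo--Meng \cite[Theorem 1.1]{LM} showed that it is smooth for $n\le3$ and singular for $n\ge4$, and Zhang \cite[Remark 2.3]{Zhang} states that its singular locus has dimension at most $n-4$. So Theorem \ref{sing} is new only in positive characteristic.

For general maps to affine space, Braune \cite{Braune} showed that the corank-one locus is smooth, except possibly at finitely many points in characteristic $2$. The finiteness in Theorem \ref{sing}(b) is the same phenomenon. What we add is to decide when these points occur.

\subsubsection{Exceptional loci}
Benoist \cite{Benoist} and Poonen--Slavov \cite{PS} bound the locus where Bertini's irreducibility theorem fails. Theorem \ref{main} is an analogue for critical hypersurfaces, which depend nonlinearly on $F$. We know of no earlier estimate for the complement of $\mc E_{n,d}$ beyond its being a proper closed subset.

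\subsubsection{Necessity of the hypotheses}
Theorem \ref{main} needs some restriction on the characteristic: the formula is false when $\Char K=n=2$ and $d\ge4$ is even (Example \ref{char2}). We do not settle the following two points.

\begin{q}
Does the formula hold in every odd characteristic? In characteristic $0$, is $\mc D_{n,d}$ also the unique largest component when $n=2,3$?
\end{q}

\subsection{Outline of paper}
Section \ref{sec:prelim} fixes notation and computes the codimension of $\mc D_{n,d}$. Section \ref{sec:moving} bounds the motion of the factors. Sections \ref{sec:systems} and \ref{sec:initial} study the system $V$ and its degeneration. Theorem \ref{main} is proved in Section \ref{sec:codim}. Section \ref{sec:sing} proves Theorem \ref{sing} and uses only Section \ref{sec:notation}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Forms and Jacobians}\label{sec:notation}
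We use the following notation.
\begin{center}
\begin{tabular}{cl}
$S_k$ & forms of degree $k$ in $x_0,\ldots,x_n$\\
$s_k$ & $\dim S_k=\binom{n+k}{n}$, a convex function of $k\ge0$\\
$r_k$ & $s_k-s_{k-1}$, the number of monomials of degree $\le k$ in $n-1$ variables\\
$\mc U$ & the tuples in $S_d^{n+1}$ with no common zero\\
$F'$ & the truncated tuple $(F_0,\ldots,F_{n-1})$\\
$W,\ W'$ & the spans of $F$ and of $F'$
\end{tabular}
\end{center}
Thus $c_{n,d}=s_d-s_{d-2}-2n$. We compute codimensions in $\mc U$, which is the cone over $\End^n_d$.

Near any point, choose local coordinates $\xi_1,\ldots,\xi_n$, and turn degree-$d$ forms into functions by dividing by a fixed nonvanishing one. Then $S_d$ maps isomorphically onto the $d$-jets at the point, and $C_f$ is cut out by
\begin{equation}\label{jet}
\det\Big(F_i,\ \frac{\partial F_i}{\partial\xi_1},\ \ldots,\ \frac{\partial F_i}{\partial\xi_n}\Big)_{0\le i\le n}.
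\end{equation}
In a standard chart this is \cite[Theorem 1.3 and Corollary 4.5]{OW}, and other choices multiply \eqref{jet} by a unit independent of $F$. In characteristic $0$, \eqref{jet} agrees with $J_F$ up to such a unit.

From here through Section \ref{sec:codim} we assume $\Char K=0$, unless stated otherwise. Then $J_F\ne0$ for all $F\in\mc U$.

\subsection{Two dimension counts}

\begin{lem}\label{squares}
Let $\mc D^a\subset\mc U$ be the closed set of tuples for which a nonzero member of $W$ is divisible by the square of a form of degree $a$. Then $\mc D^1$ is irreducible of codimension $c_{n,d}$, and $\mc D^a$ has larger codimension for $2\le a\le d/2$.
\end{lem}

\begin{proof}
The forms $A^2G$ with $\deg A=a$ make up an irreducible closed subvariety of $\PP(S_d)$ of dimension $s_a+s_{d-2a}-2$. So the pairs $(F,[u])\in\mc U\times\PP^n$ with $\sum u_iF_i$ of this shape form an irreducible variety of dimension
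\[
\dim\mc U+n-(s_d-s_a-s_{d-2a}+1).
\]
For $a=1$ this is $\dim\mc U-c_{n,d}$. For $a\ge2$ it is smaller, since $s_a+s_{d-2a}\le1+s_{d-2}$. The projection to $\mc U$ has finite fibers. Indeed $A$ must divide $J_F$, and $A$ cannot divide two independent members of $W$ because the $F_i$ have no common zero.
\end{proof}

The next lemma is a well-known case of the positivity criterion for multidegrees \cite{CCLMZ}.

\begin{lem}\label{meet}
Let $Y$ be an irreducible closed subvariety of a product of two projective spaces, whose projections have dimensions $\alpha$ and $\beta$. If $k\le\alpha$, $k'\le\beta$ and $k+k'\le\dim Y$, then $Y$ meets every product of linear subspaces of codimensions $k$ and $k'$.
\end{lem}

\begin{proof}
We may increase $k$ and $k'$ until $k+k'=\dim Y$. At a general point, the cotangent space of $Y$ is the sum of two subspaces, of dimensions $\alpha$ and $\beta$, coming from the factors. It has a basis with $k$ vectors from the first and $k'$ from the second. Hence some product of linear subspaces meets $Y$ in an isolated point. Then a general product meets $Y$, and by properness all of them do.
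\end{proof}

\section{Moving factors}\label{sec:moving}

In this section we fix $F'$ with exactly $d^n$ common zeros, which we call \emph{base points}. They form a reduced complete intersection, so they span $\PP^n$. Put $\delta G:=J_{(F',G)}$ for $G\in S_d$, and $\mc L:=\delta(S_d)$. The \emph{leading form} of a function at a point is its homogeneous part of lowest degree.

\begin{lem}\label{base}
Let $p$ be a base point. In an affine chart containing $p$, use $F_0,\ldots,F_{n-1}$ as local coordinates.
\begin{enumerate}[label=(\alph*)]
\item We have $\ker\delta=W'$. Each nonzero $J\in\mc L$ equals $\delta G$ for a unique $G$ with no linear term at $p$. The leading forms of $J$ and this $G$ are proportional, so $J$ has multiplicity at most $d$ at $p$.
\item There is a unit $\eta$ at $p$ with the following property. If $AB\in\mc L$ and $A$ has $1$-jet $A_0+A_1$ with constant term $A_0\ne0$, then the $1$-jet of $B$ is a scalar multiple of that of $\eta\,(A_0-A_1)$.
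\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{jet}, $\delta G=\eta\,(G-\sum_{i<n}F_i\,\partial G/\partial F_i)$ for a unit $\eta$. The operator in parentheses multiplies terms of degree $k$ by $1-k$. Every $G$ is congruent modulo $W'$ to a unique form with no linear term, which gives (a). For (b), note that $AB/\eta$ has no linear term.
\end{proof}

\begin{propn}\label{moving}
Let $a,b>0$ with $a+b=(n+1)(d-1)$. Let $Y$ be an irreducible component of
\[
\{([A],[B])\in\PP(S_a)\times\PP(S_b):AB\in\mc L\}
\]
on which the general product $AB$ vanishes at no base point. Let $\alpha$ and $\beta$ be the dimensions of its two projections.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha>0$, then $\dim Y-\alpha\le s_{d-1}-n-1$.
\item If $\dim Y\ge s_{d-2}+n$, then $\min(\alpha,\beta)\le n$.
\end{enumerate}
\end{propn}

\begin{proof}
Fix a base point $p$ and put $e:=\dim Y-\alpha$. Call $B$ a \emph{cofactor} of $A$ if $AB\in\mc L$. Every $A$ in the first projection of $Y$ has a vector space of cofactors of dimension at least $e+1$. If $A$ does not vanish at a given base point, their $1$-jets there span at most a line, by Lemma \ref{base}(b).

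(a) Since $\alpha>0$, we can specialize a general $A$ to one vanishing at $p$. In the limit we obtain an $(e+1)$-dimensional space of cofactors whose $1$-jets at $p$ span at most a line. By Lemma \ref{base}(a), this space injects into the $(d-1)$-jets. Hence $e+1\le s_{d-1}-n$.

(b) Suppose for contradiction that $n<\alpha\le\beta$. Let $\psi:Y\dashrightarrow\PP^n$ record the $1$-jet of $A$ at $p$, up to scale. By Lemma \ref{base}(b), $\psi$ factors through both projections. Let $Y'$ be the closure of a component of a general fiber, with projections of dimensions $\alpha'$ and $\beta'$. Passing from $Y$ to $Y'$ lowers all three dimensions by $\dim\psi(Y)\le n$, so
\[
\dim Y'\ge s_{d-2},\qquad 1\le\alpha'\le\beta'.
\]
On $Y'$ the $1$-jets of $A$ and of $B$ lie on fixed lines. So for $\nu\ge2$, multiplicity at least $\nu$ at $p$ imposes at most $\sigma_\nu:=s_{\nu-1}-n$ linear conditions on either factor. Note that $\sigma_2=1$.

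\emph{Step 1: the case $d=2$.} If $\psi$ is constant, then $\dim Y'\ge2$, and Lemma \ref{meet} gives a pair with both factors singular at $p$. If not, each general $Y'$ contains a pair with $A$ singular at $p$. Let the value of $\psi$ tend to a point with $A_0=0$. By Lemma \ref{base}(b), a limit of these pairs has $A$ singular at $p$ and $B(p)=0$. Either way $AB$ has multiplicity at least $3$, contradicting Lemma \ref{base}(a).

\emph{Step 2: one base point.} Let $d\ge3$, and let $\nu\in[2,d-1]$ be the largest integer with $\sigma_\nu\le\alpha'$. By convexity,
\[
\sigma_\nu+\sigma_{d+1-\nu}\le s_1+s_{d-2}-2n\le\dim Y'.
\]
As $AB$ never has multiplicity greater than $d$, Lemma \ref{meet} forces $\beta'<\sigma_{d+1-\nu}$. It follows that $2\nu\le d$, and then $\alpha'<\sigma_{\nu+1}$ by maximality. Therefore
\[
s_{d-2}\le\alpha'+\beta'\le s_\nu+s_{d-\nu}-2n-2.
\]
If $\nu\ge3$, then $d\ge6$, and convexity gives $r_4\le r_{d-2}\le s_3-2n-2$. This is false: $r_4=ns_3/4\ge s_3$ for $n\ge4$, and for $n=2,3$ it reads $5\le4$ and $15\le12$. So $\nu=2$ and $d\ge4$. The bounds on $\alpha'$ and $\beta'$ now give
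\[
\dim Y-\beta\ge n+1,\qquad e\ge s_{d-2}-s_2+n+1.
\]

\emph{Step 3: two base points.} Choose coordinates so that the coordinate points $p_0,\ldots,p_n$ are base points. Let $([A],[B])\in Y$ be general. The cofactors of $B$ form a space of dimension at least $n+2$, so some nonzero cofactor $A^*$ vanishes at every $p_i$. By Lemma \ref{base}(b), it is singular at every $p_i$. After renumbering, its leading form at $p_0$ involves $x_1$.

The pairs $([A^*+tA],[B])$ lie in $Y$, because $Y$ is the only component through $([A],[B])$. Letting $t\to0$, we obtain an $(e+1)$-dimensional space of cofactors of $A^*$ whose $1$-jets at each $p_i$ span at most a line. Consider its members $B^*$ that are singular at $p_0$ and $p_1$. Write $A^*B^*=\delta G$, where $G$ has no linear term at $p_0$. These forms $G$ make up a vector space $\mc G$ with
\begin{equation}\label{Gbig}
\dim\mc G\ge e-1\ge s_{d-2}-s_2+n.
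\end{equation}
By Lemma \ref{base}(a), each $G\in\mc G$ has multiplicity at least $4$ at $p_0$. Also there is a linear map $\omega:\mc G\to W'$ such that $G-\omega(G)$ has multiplicity at least $4$ at $p_1$.

Let $0\ne G\in\ker\omega$. Then $\deg_{x_1}G\le d-4$. Comparing leading forms at $p_0$, we see that the leading form of $B^*$ has $x_1$-degree at most $d-5$ and total degree between $2$ and $d-2$. Exactly $s_{d-2}-s_2$ monomials in $x_1,\ldots,x_n$ have $x_1$-degree at most $d-5$ and total degree at most $d-2$. If $d\ge5$, one of them is $1$, so $\dim\ker\omega<s_{d-2}-s_2$. This contradicts \eqref{Gbig}.

If $d=4$, then $\omega$ is injective. On the line $p_0p_1$, the form $\omega(G)$ is a combination of $x_0^4$ and $x_1^4$ that vanishes at $p_0$ and $p_1$, so it vanishes on the whole line. Since $W'$ has finite base locus, $\omega$ is not surjective. Thus $\dim\mc G<n$, again contradicting \eqref{Gbig}.
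\end{proof}

\section{Ramified linear systems}\label{sec:systems}

Fix an irreducible component $Z$ of $\{F\in\mc U:J_F\text{ is reducible}\}$, of codimension $c$. Let $c'$ be the codimension of its image in $S_d^n$ under $F\mapsto F'$. From now on $F$ is a general point of $Z$.

\subsection{Choosing a factor}
The component $Z$ is stable under $\GL_{n+1}$ acting on tuples, so $W'$ is a general hyperplane in $W$. Its base points therefore form an unramified fiber of $f$. There are $d^n$ of them, and $J_F$ vanishes at none.

For $0<a<\deg J_F$, the set of pairs $(G,[A])\in\mc U\times\PP(S_a)$ with $A\mid J_G$ is finite over $\mc U$. So each proper factor $A$ of $J_F$ gives a general point $(F,[A])$ of a component $\widetilde Z$ of this set that maps onto $Z$. Let $Y$ be the component through $([A],[J_F/A])$ as in Proposition \ref{moving}, and let $\alpha(A)$ be the dimension of its first projection. Near $(F,[A])$, the fiber of $\widetilde Z$ over $F'$ has dimension $\dim Y+n+1$, since $\ker\delta=W'$. Hence
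\begin{equation}\label{fiber}
c=c'+s_d-n-1-\dim Y.
\end{equation}

\begin{lem}\label{slow}
If $c-c'<c_{n,d}$, then $J_F$ has an irreducible factor $A$ with $\alpha(A)\le n$.
\end{lem}

\begin{proof}
By \eqref{fiber}, $\dim Y\ge s_{d-2}+n$. Proposition \ref{moving}(b) gives a proper factor with $\alpha\le n$. A form has finitely many irreducible factors up to scale, so they satisfy the same bound.
\end{proof}

\begin{lem}\label{one}
Suppose that $n\ge3$, and that $J_F$ and all nonzero members of $W$ are squarefree. Then $c'\ge1$.
\end{lem}

\begin{proof}
Let $\Sigma\subset C_f$ be the set of singular points of nonzero members of $W'$. Let $X$ be a component of $C_f$. As $f|_X$ is finite, the differential of $f$ has corank $1$ at a general $x\in X$, so exactly one member of $\PP(W)$ is singular at $x$. This member varies with $x$, since it is squarefree. Hence it lies in the general hyperplane $\PP(W')$ for some $x$ that is on no other component. As $C_f$ has at least two components, $\Sigma$ is reducible.

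On the other hand, the pairs $(x,[G])$ with $G$ singular at $x$ form an irreducible variety whose image in $\PP(S_d)$ is a hypersurface. Since $n\ge3$, the preimage of a general $\PP^{n-1}$ is irreducible by Bertini's theorem \cite[Theorem 3.3.1]{Laz}. So $F'$ is not general in $S_d^n$.
\end{proof}

\subsection{The system attached to a factor}
Let $A$ be an irreducible factor of $J_F$, of degree $a$. Put $X:=\{A=0\}$ and $\alpha:=\alpha(A)$. We may assume $x_0\nmid A$. Set
\[
z_i:=F_i/F_0\quad(1\le i\le n-1),\qquad y:=A/x_0^a.
\]
Since $X$ contains no base point, $F'$ maps it finitely onto $\PP^{n-1}$. So at a general point of $X$ the functions $z_i$ and $y$ are local coordinates, after subtracting constants. For $G\in S_d$, expand
\[
G/F_0=G^{(0)}+G^{(1)}y+G^{(2)}y^2+\cdots,\qquad G^{(k)}\in K(X).
\]
Define
\[
V:=\{G\in S_d:G^{(1)}=0\},\qquad U:=\{G^{(1)}:G\in S_d\}\cong S_d/V,\qquad\rho:=\dim U.
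\]
By \eqref{jet}, $V=\{G:A\mid\delta G\}$, and $A$ divides the Jacobian of every tuple in $V^{n+1}$. Hence $\widetilde Z$ contains $(V^{n+1}\cap\mc U)\times\{[A]\}$, and a general point of this set gives rise to the same $V$. So $\widetilde Z$ is birational to the bundle with fiber $V^{n+1}$ over a variety $\mc V$ of pairs $(V,[A])$.

Let $T$ be the tangent space to $\mc V$ at our general point. The fiber of $Y$ over $[A]$ is $\PP(V/W')$, so
\begin{equation}\label{twoc}
c=(n+1)\rho-\dim T=c'+\rho-\alpha,
\end{equation}
and Proposition \ref{moving}(a) says that
\begin{equation}\label{Vsmall}
\dim V\le s_{d-1}\quad\text{if }\alpha>0.
\end{equation}
A vector in $T$ consists of a linear map $\theta:V\to S_d/V=U$ and a class $\dot A\in S_a/KA$. It is determined by $\theta$, because $(V,[A])\mapsto V$ is generically finite. Generic smoothness gives
\begin{equation}\label{cprime}
c'=n\rho-\dim\{(\theta(G_1),\ldots,\theta(G_n)):\theta\in T\}
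\end{equation}
for general $(G_1,\ldots,G_n)\in V^n$.

Write $\partial_i=\partial/\partial z_i$, and define row vectors
\[
j^0(G):=(G^{(0)},\partial_1G^{(0)},\ldots,\partial_{n-1}G^{(0)}),\qquad j(G):=(j^0(G),G^{(2)}).
\]
For a tuple, $j^0$ and $j$ denote the matrices with these rows.

\begin{lem}\label{tangent}
For each $\theta\in T$ there is $\tau\in K(X)^{n+1}$, depending linearly on $\theta$, such that $\theta(G)=j(G)\tau$ for all $G\in V$. Its last entry is $2\dot A/x_0^a$.
\end{lem}

\begin{proof}
Put $\dot y=\dot A/x_0^a$ and work modulo $\epsilon^2$. Each $H\in V$ deforms to $H+\epsilon\dot H$ with $\dot H^{(1)}=\theta(H)$. On the deformed hypersurface $y+\epsilon\dot y=0$, its $y$-derivative is $\epsilon(\theta(H)-2\dot yH^{(2)})$. The Jacobian of the deformation of $(F',G)$ vanishes on this hypersurface. By \eqref{jet}, the matrix with rows
\[
\big(j^0(H),\ \theta(H)-2\dot yH^{(2)}\big),\qquad H=F_0,\ldots,F_{n-1},G,
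\]
is therefore singular. Since $j^0(F')$ is invertible, the last column is a combination of the others, with coefficients that do not depend on $G$.
\end{proof}

\section{Initial monomials}\label{sec:initial}

\subsection{The degeneration}
Make a general linear change of the $z_i$, and center them at a general point $x\in X$. In particular, all $\tau$ from Lemma \ref{tangent} are regular at $x$. Order the monomials in $z$ and $y$ by putting lower total degree first, then higher exponent of $y$ first, then higher exponent of $z_1$ first, then of $z_2$, and so on.

Let $\In V$ be the set of earliest monomials of the series $G/F_0$ for $0\ne G\in V$. It has $\dim V$ elements, all of degree at most $d$, and none with $y$-exponent $1$. Let $E\subset\In V$ consist of those not involving $y$. Then $1,z_1,\ldots,z_{n-1}\in E$, so $|E|-n$ counts the members of $E$ of degree at least $2$. Counting multiples of $y^2$ gives
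\begin{equation}\label{VE}
\dim V\le|E|+s_{d-2}.
\end{equation}

The first half of the next lemma is a version of the prolongation property of fundamental forms \cite{GH}.

\begin{lem}\label{stable}
If $z_i\mu\in\In V$, then $\mu\in\In V$, and $z_h\mu\in\In V$ for all $h<i$.
\end{lem}

\begin{proof}
As $x$ varies, the Taylor coefficient of $\mu$ is a linear map $\varphi_\mu:V\to K(X)$. For general $x$, we have $\mu\notin\In V$ exactly when $\varphi_\mu$ is a $K(X)$-combination of the $\varphi_{\mu'}$ with $\mu'$ earlier than $\mu$. Applying $\partial_i$ to such a relation gives one for $z_i\mu$. This proves the first claim.

Galligo's theorem says that, in characteristic $0$ and in general coordinates, the initial monomials of a space of forms are stable under replacing $z_i$ by $z_h$ for $h<i$ \cite[Theorems 15.20 and 15.23]{Eis}. For the second claim, apply it to the earliest bihomogeneous parts of members of $V$, in each bidegree in $z$ and $y$.
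\end{proof}

Let $\ell_i$ be the largest integer with $z_i^{\ell_i}\in E$, and put $\ell:=\ell_1$. By Lemma \ref{stable}, $d\ge\ell_1\ge\cdots\ge\ell_{n-1}\ge1$, and every member of $E$ has total degree at most $\ell_i$ in the variables $z_i,\ldots,z_{n-1}$.

Let $V_0$ be the span of $\In V$. Put $R:=K[z_1,\ldots,z_{n-1}]$ and $\mm:=(z_1,\ldots,z_{n-1})$. For a matrix $M$ over $R$, set
\[
\lambda(M):=\dim_K\big(\coker M\otimes R/\mm^d\big).
\]
Let $T^0\subset T$ consist of the $\theta$ for which the last term of the sum $j(G)\tau$ vanishes for all $G\in V$. Such a $\theta$ is determined by its values on $F'$, so $\dim T^0\le n\rho$.

\begin{lem}\label{degen}
Let $g\in V_0^n$.
\begin{enumerate}[label=(\alph*)]
\item If the maximal minors of the $n\times(n+1)$ matrix $j(g)$ have no common factor, then $c'\ge\lambda(j(g))$.
\item If $\det j^0(g)\ne0$, then $\dim T^0\le n\rho-\lambda(j^0(g))$.
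\end{enumerate}
\end{lem}

\begin{proof}
Give the variables nearly equal positive integer weights, chosen so that each monomial of degree at most $d$ is lighter than all later monomials. Multiply each variable by $t$ raised to its weight. This turns $V$ and $U$ into $K((t))$-vector spaces $V_t$ and $U_t$ of the same dimensions. The limit of $V_t$ at $t=0$ is $V_0$. The limit $U_0$ of $U_t$ contains every monomial $\mu\in R$ of degree less than $d$, because some member of $S_d$ has $d$-jet $y\mu$.

(a) The lifts of $g$ are Zariski dense in $V_t^n$, so we can choose a lift $G$ for which \eqref{cprime} holds. The rescaled vectors $\theta(G)$ then span a subspace $I_t\subset U_t^n$ of dimension $n\rho-c'$. Put $\Lambda:=K[[z,t]]$. Rescaling commutes with $j$, up to multiplying columns by powers of $t$. So Lemma \ref{tangent} gives $I_t\subset j(G)\Lambda^{n+1}[1/t]$.

We claim that the cokernel of $j(G)$ over $\Lambda$ has no $t$-torsion. Suppose $j(G)\xi=tu$. Then $\xi$ modulo $t$ lies in the kernel of $j(g)$ over $K[[z]]$. This kernel is generated by the vector of signed maximal minors, since they have no common factor. That vector lifts to the vector of signed minors of $j(G)$, which $j(G)$ kills. Subtracting a multiple of it from $\xi$, we may assume $t\mid\xi$. Thus $u$ is in the image of $j(G)$, as claimed.

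It follows that the limit $I_0\subset U_0^n$ of $I_t$ lies in the image of $j(g)$ over $K[[z]]$. The surjection $U_0^n\to\coker j(g)\otimes R/\mm^d$ therefore kills $I_0$, which has codimension $c'$.

(b) For general $G$, the map $\theta\mapsto\theta(G)$ is injective on $T^0$. Repeat the argument with $T^0$ and $j^0$. There is again no $t$-torsion, because $j^0(g)$ has zero kernel.
\end{proof}

\subsection{Linear and repeated factors}

\begin{propn}\label{easy}
If $a=1$ or $A^2\mid J_F$, then $Z=\mc D^1$ or $c>c_{n,d}$.
\end{propn}

\begin{proof}
If $A^2\mid J_F$, then $A^2$ divides the Jacobian of every tuple in $V^{n+1}$, since $F$ is general. So $G^{(2)}=0$ on $V$, and $T^0=T$. If $a=1$, then $T^0$ contains the vectors with $\dot A=0$. In both cases $\dim T\le\dim T^0+n$.

Suppose $\ell\ge2$, and take $g=(z_1,z_1^{\ell},z_2^{\ell_2},\ldots,z_{n-1}^{\ell_{n-1}})$. Row and column operations give
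\[
\coker j^0(g)\cong R/(z_1^\ell)\oplus\bigoplus_{i=2}^{n-1}R/(z_i^{\ell_i-1}).
\]
Let $\mu\in E$ have degree at least $2$, and let $z_i$ be its first variable. Send $\mu$ to $\mu/z_i$ in the $i$th summand, except that $z_i^{\ell_i}$ goes to $1$. This is an injection into the nonzero monomials of degree less than $d$, and it misses $z_1^{\ell-1}$ in the first summand. So $\lambda(j^0(g))>|E|-n$. By \eqref{twoc}, Lemma \ref{degen}(b) and \eqref{VE},
\[
c>\rho+|E|-2n\ge c_{n,d}.
\]

Suppose $\ell=1$, so that $\dim V\le n+s_{d-2}$. If $A^2\mid J_F$, then $c\ge\rho>c_{n,d}$. If $a=1$, then the subspaces $W$ and $A^2S_{d-2}$ of $V$ meet nontrivially. So $Z\subset\mc D^1$, and equality holds because $Z$ is a component.
\end{proof}

\subsection{Simple factors}\label{sec:simple}
In this subsection, assume $n\ge3$, $\ell\ge2$ and $A^2\nmid J_F$. Then $F_n^{(2)}\ne0$, and subtracting the constant and linear terms from $F_n$ shows that $y^2\in\In V$. Define
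\[
\kappa:=\begin{cases}\ell_2&\text{if }z_1z_2\in E,\\0&\text{otherwise,}\end{cases}
\qquad
q:=\begin{cases}z_1+z_2&\text{if }y^2z_2\in\In V,\\1&\text{otherwise.}\end{cases}
\]
If $q=1$, Lemma \ref{stable} shows that the members of $\In V$ with $y$-exponent $2$ all have the shape $y^2z_1^k$. So \eqref{VE} improves to
\begin{equation}\label{VE2}
\dim V\le|E|+s_{d-2}-r_{d-2}+d-1\quad\text{if }q=1.
\end{equation}
Put $v_2:=z_2^\kappa$, $v_i:=z_i^{\ell_i-1}$ for $3\le i\le n-1$, and $v_n:=q$. For $2\le i\le n$, let
\[
N_i:=\dim_K R/\big((z_1^{\ell-1},v_i)+\mm^d\big).
\]

\begin{propn}\label{gain}
We have $c'\ge N_2+\cdots+N_n$, and
\begin{equation}\label{count}
N_2+\cdots+N_{n-1}\ge|E|-n-(n-2)(\ell-1).
\end{equation}
If $d=\ell=3$, $\kappa=1$ and $q=1$, then $c'\ge\binom n2$.
\end{propn}

\begin{proof}
Let $h_2=z_2^\kappa$ if $\kappa\ne1$, and $h_2=z_1z_2$ if $\kappa=1$. Let $h_i=z_i^{\ell_i}$ for $3\le i\le n-1$, and $h_n=y^2q$. Take
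\[
g=(z_2,\ h_2+z_1^\ell,\ \ldots,\ h_n+z_1^\ell)\in V_0^n.
\]
The first row of $j(g)$ has a $1$ in the column of $\partial_2$. Use that column to clear the row, and then delete both. This presents $Q:=\coker j(g)$ by generators $e_2,\ldots,e_n$. Writing $\mathbf e=e_2+\cdots+e_n$, the relations are generated by $v_ie_i$ for $3\le i\le n$, together with
\[
\begin{cases}
z_1^{\ell-1}\mathbf e\ \text{ and }\ v_2e_2&\text{if }\kappa\ne1,\\
z_1^{\ell}\mathbf e\ \text{ and }\ \ell z_1^{\ell-1}\mathbf e+v_2e_2&\text{if }\kappa=1.
\end{cases}
\]
The module $Q$ vanishes at every point where at most one of $z_1,v_2,\ldots,v_n$ is zero. These polynomials are pairwise coprime, so Lemma \ref{degen}(a) applies. Since $Q$ surjects onto $\bigoplus_iR/(z_1^{\ell-1},v_i)$, we get $c'\ge\sum N_i$. In the special case of the statement, $Q=R/(z_1^3,z_2+3z_1^2)$, and $Q/\mm^3Q$ has dimension $\binom n2$.

To prove \eqref{count}, divide the monomials $\mu\in E$ of degree at least $2$ into three classes.
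\begin{enumerate}
\item Those of the shape $z_1^k$ or $z_1^kz_i$ with $i\ge3$. There are at most $(n-2)(\ell-1)$.
\item Those divisible by $z_2$. If there are any, then $\kappa=\ell_2$ by Lemma \ref{stable}. Send $\mu$ to $\mu/z_2$, except that $z_1^{\ell-1}z_2$ goes to $1$. This is an injection into the monomials counted by $N_2$.
\item Those of the shape $z_1^k\mu'$, where $\mu'$ has degree at least $2$ and its first variable is $z_i$ with $i\ge3$. Here $k\le\ell-2$. Send $\mu$ to $\mu/z_i$, except that $z_1^kz_i^{\ell_i}$ goes to $z_1^k$. This is an injection into the monomials counted by $N_i$.\qedhere
\end{enumerate}
\end{proof}

\section{The codimension}\label{sec:codim}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z\ne\mc D^1$ be a component as in Section \ref{sec:systems}, and suppose that $\varepsilon:=c-c_{n,d}\le0$. By Lemma \ref{squares}, it is enough to show that $\varepsilon=0$ and $n\le3$. By Proposition \ref{easy}, $J_F$ is squarefree and has no linear factor. By Lemma \ref{squares}, all nonzero members of $W$ are squarefree.

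\emph{The plane.} Let $n=2$ and suppose $\varepsilon<0$. Lemma \ref{slow} gives an irreducible factor $A$ with $\alpha\le2$, and $a\ge2$. Let $L$ be a general linear form, and let $P_1,P_2$ be two of its zeros on $X$. At both points, $L/x_0$ is a uniformizer on $X$ and has nonzero $y$-derivative.

For $1\le k\le d$ and $H\in S_{d-k}$, the function $(L^kH)^{(1)}$ thus vanishes to order at least $k-1$ at $P_i$. Its coefficient in order $k-1$ is $H(P_i)$, up to a nonzero factor. The values $H(P_1)$ and $H(P_2)$ are independent when $k<d$. Hence $\rho\ge2(d-1)+1$. By \eqref{twoc}, $c\ge2d-3=c_{2,d}$, a contradiction.

\emph{Higher dimension.} Let $n\ge3$. Then $c'\ge1$ by Lemma \ref{one}, so Lemma \ref{slow} gives an irreducible factor $A$ with $\alpha\le n$. By \eqref{twoc},
\begin{equation}\label{eps1}
\varepsilon=(n-\alpha)+c'+n+s_{d-2}-\dim V.
\end{equation}
If $\ell=1$, then \eqref{VE} gives $\varepsilon\ge c'>0$. So $\ell\ge2$, and Proposition \ref{gain} gives
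\begin{equation}\label{eps2}
\varepsilon\ge(n-\alpha)+N_n+\big(|E|+s_{d-2}-\dim V\big)-(n-2)(\ell-1).
\end{equation}
The first three terms on the right are nonnegative. We check in each case that $\varepsilon\ge0$, with strict inequality when $n\ge4$.

\emph{Case 1: $d=2$.} If $\alpha=0$, then \eqref{eps2} gives $\varepsilon\ge2$. Otherwise \eqref{Vsmall} and \eqref{eps1} give $\varepsilon\ge c'\ge1$.

\emph{Case 2: $d\ge3$ and $q\ne1$.} Here $N_n$ counts the monomials of degree less than $d$ that are free of $z_2$ and have $z_1$-exponent at most $\ell-2$. Those of the shape $z_1^k$ or $z_1^kz_i$ with $i\ge3$ number $(n-2)(\ell-1)$. If $n\ge4$, there is also $z_3^2$. Now apply \eqref{eps2}.

\emph{Case 3: $d\ge4$ and $q=1$.} By \eqref{VE2} and \eqref{eps2}, $\varepsilon\ge r_{d-2}-(n-1)(d-1)$. The monomials of degree at most $d-2$ of the shape $z_1^k$, $z_1^kz_i$ or $z_i^2$ with $i\ge2$ number $(n-1)(d-1)$. If $n\ge4$, there is also $z_2z_3$.

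\emph{Case 4: $d=3$ and $q=1$.} By \eqref{VE2}, $\dim V\le|E|+3$. So \eqref{eps1} and \eqref{eps2} give
\[
\varepsilon\ge c'+2n+1-\dim V\qquad\text{and}\qquad\varepsilon\ge(n-\alpha)-(n-2)(\ell-2).
\]
\begin{itemize}
\item If $\kappa=0$, then $|E|\le n+2$. As $c'\ge1$, we get $\varepsilon\ge n-3$.
\item If $\kappa\ge1$ and $\ell=2$, the second bound gives $\varepsilon\ge0$. For $n\ge4$ it is strict, because the injection proving \eqref{count} misses the monomial $z_3^2$ counted by $N_2$.
\item If $\kappa=1$ and $\ell=3$, then $|E|\le3n-2$ and $c'\ge\binom n2$. So $\varepsilon\ge n(n-3)/2$.
\item Let $\kappa\ge2$ and $\ell=3$. If $\alpha=0$, then $\varepsilon\ge2$. Otherwise $\dim V\le s_2$ by \eqref{Vsmall}, while $c'\ge N_2\ge r_2-2$. So $\varepsilon\ge n-2$.
\end{itemize}
This proves the theorem in characteristic $0$.

\emph{Large characteristic.} In every characteristic, $C_f$ is defined by the flat Jacobian $J^*_F$, whose coefficients are integer polynomials in those of $F$ \cite[Theorem 4.1]{OW}. The condition that $J^*_F$ be zero or reducible defines a closed subset of $\End^n_d$ over $\ZZ$, and so does the condition defining $\mc D_{n,d}$. After inverting finitely many primes, each irreducible component of these two sets has fibers of constant dimension. The locus $\mc D_{n,d}$ is irreducible in every characteristic, by the parametrization in Lemma \ref{squares}. The last assertion follows.
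\end{proof}

\begin{eg}\label{char2}
Let $\Char K=n=2$ and let $d\ge4$ be even. Consider the pairs $(f,L)$, where $L$ is a line on which each $F_i$ restricts to a square. For fixed $L$ this is $3d/2$ linear conditions, so the pairs form an irreducible variety of dimension $\dim\End^2_d-3d/2+2$. The differential of $f$ kills the tangent direction of $L$, so $L\subset C_f$ and $f\notin\mc E_{2,d}$. One such pair is
\[
F=(x_0^d,\ x_0^{d-1}x_1+x_1^d,\ x_0^{d-1}x_2+x_2^d),\qquad L=\{x_0=0\},
\]
for which $C_f$ is supported on $L$ \cite[Example 7.4]{OW}. So $(f,L)\mapsto f$ is generically finite. Its image has codimension $3d/2-2$, which is less than $c_{2,d}=2d-3$.
\end{eg}

\section{Singularities}\label{sec:sing}

In this section $\Char K$ is arbitrary. Let $M(x)$ be the matrix in \eqref{jet} at a point $x$, and let $J$ be the determinant \eqref{jet}. Where $F(x)\ne0$, the corank of $M(x)$ is the corank of the differential of $f$.

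\begin{proof}[Proof of Theorem \ref{sing}]
(a) The determinant vanishes to order at least $2$ at matrices of corank at least $2$. These matrices have codimension $4$, and $F\mapsto M(x)$ is linear and surjective for each $x$. So for general $F$ the locus in (a) has dimension at most $n-4$.

It is a degeneracy locus of a map from $\mc O^{n+1}$ to the bundle of $1$-jets of $\mc O(d)$. That bundle has total Chern class $(1+(d-1)h)^{n+1}$, where $h$ is the hyperplane class. By the Thom--Porteous formula \cite[Theorem 14.4]{Ful}, the locus supports a cycle of class
\[
c_2^2-c_1c_3=\tfrac1{12}\,n(n+1)^2(n+2)(d-1)^4h^4.
\]
This is nonzero for $n\ge4$, which proves (a).

(b) Let $\mc I$ be the set of $(F,x)\in S_d^{n+1}\times\PP^n$ such that $F(x)\ne0$, the matrix $M(x)$ has corank $1$, and $J$ is singular at $x$. Fix $x$ and $M(x)$. After linear changes in the source and target, there are affine coordinates $z_1,\ldots,z_{n-1},y$ centered at $x$ in which $F$ has $1$-jet $(1,z_1,\ldots,z_{n-1},0)$. The linear part of $J$ is then $\partial\Phi/\partial y$, where $\Phi$ is the quadratic part of $F_n$. Its vanishing imposes $n$ linear conditions on $F$ if $\Char K\ne2$, and $n-1$ if $\Char K=2$.

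The admissible pairs $(x,M(x))$ form an irreducible variety of codimension $1$ among all pairs. So $\mc I$ is irreducible, of dimension $(n+1)s_d-1$ if $\Char K\ne2$ and $(n+1)s_d$ if $\Char K=2$. The general fiber of $\mc I\to S_d^{n+1}$ is therefore empty in the first case and finite in the second.

Let $\Char K=2$. If $n=d=2$ and $(F,x)\in\mc I$, then $F_n=\Phi$ is a combination of $z_1^2$ and $y^2$, hence a square, and it divides $J$. By \cite[Theorem 1.1]{OW}, this does not happen for general $F$.

For the other pairs $(n,d)$ we must show that $\mc I\to S_d^{n+1}$ is dominant. It suffices to find one fiber with an isolated point. In each tuple below, written in an affine chart, the origin has corank $1$ and is the only singular point of $J=0$ in the chart.
\begin{itemize}
\item For $n=2$ and $d\ge3$, take $F=(1,\ z_1+yz_1,\ y^3+z_1^3)$. Then $J=y^2+y^3+z_1^3$.
\item For odd $n\ge3$, put $\Psi=z_1z_2+\cdots+z_{n-2}z_{n-1}$ and take
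\[
F=(1+y,\ z_1,\ \ldots,\ z_{n-1},\ y^2+\Psi).
\]
Then $J=y^2+\Psi$.
\item For even $n\ge4$, put $\Psi=z_1z_2+\cdots+z_{n-3}z_{n-2}$ and $u=z_{n-1}$, and take
\[
F=(1+y,\ z_1+u^2,\ z_2+yu,\ z_3,\ \ldots,\ z_{n-1},\ y^2+\Psi).
\]
Then $J=y^2+\Psi+z_2u^2+(1+y)z_1u$. At a singular point, the derivatives in $z_2$ and $y$ give $z_1=u^2$ and $z_1u=0$. So $u=0$, and the remaining equations force all coordinates to vanish.
\end{itemize}
This proves (b), and the smoothness criterion follows from (a) and (b). By Serre's criterion, a hypersurface is normal exactly when it is regular in codimension $1$. This fails only when $C_f$ is a singular curve.
\end{proof}

\end{document}
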